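\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Newt}{Newt}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\wt}{wt}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Exact Newton-Okounkov Bodies of Hilbert Schemes of Points on Toric Surfaces and Their Blowups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine the Newton-Okounkov bodies of the Hilbert scheme of points on every smooth projective toric surface, replacing Cavey's upper bound by an exact list of inequalities. We do the same for a family of non-toric blowups. For a rational surface $X$ with an anticanonical cycle containing a curve $C$ such that $-K_X-C$ is big, we show that the global Newton-Okounkov body of the Hilbert scheme is rational polyhedral. The toric inequalities also give an upper bound on every smooth projective surface.
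\end{abstract}

\section{Introduction}

Let $X$ be a smooth projective surface over $\C$, and let $X^{[n]}$ be its Hilbert scheme of $n\geq 2$ points. A divisor $D$ on $X$ induces a divisor $D_n$ on $X^{[n]}$. We write $E$ for $-\frac12$ times the class of the nonreduced locus. When $X$ is rational, every divisor class on $X^{[n]}$ has the form $D_n+rE$ \cite{Fo}. This paper concerns the Newton-Okounkov bodies \cite{KK}\cite{LM} of these classes.

Suppose that $X$ is toric, with a cone of its fan spanned by $(1,0)$ and $(0,1)$. Sections of $D_n+rE$ are then polynomials in $x_1,y_1,\dots,x_n,y_n$. Following Cavey \cite{C1}, let $\nu(f)=(a_1,\dots,a_n,b_1,\dots,b_n)$ be the lexicographically smallest exponent of $f$, and let $\Delta(D_n+rE)\subseteq\R^{2n}$ be the resulting Newton-Okounkov body. Write $t_+=\max\{t,0\}$ and
\[ \rho_{ij}=(r-|a_i-a_j|)_+,\qquad \underline b_j=b_j-\sum_{i<j}\rho_{ij},\qquad \overline b_j=b_j+\sum_{i>j}\rho_{ij}. \]
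The main theorem of \cite{C1} bounds $\Delta(D_n+rE)$ from above by the set $\overline\Delta(D_n+rE)$ of vectors with $a_1\leq\cdots\leq a_n$ for which all the points $(a_j,\underline b_j)$ and $(a_j,\overline b_j)$ lie in the polygon of $D$. Cavey proved that equality holds for $r\leq0$ and for the affine plane. He conjectured equality for $\P^2$ and the Hirzebruch surfaces, and noted that it fails for most toric surfaces. He later proved equality for ample classes on Hilbert schemes of Hirzebruch surfaces \cite{C2}. Cavey, Gorsky, Oblomkov and Turner treated the blowup of the affine plane at the origin \cite{CGOT1}, and related its bodies to wall-crossing \cite{CGOT2}.

Our first result is the exact body for every toric surface. For an integer sequence $\eps=(\eps_1,\dots,\eps_\beta)$ and $\lambda\in\R^n$, set
\[ H_\eps(a,\lambda)=\min_{j_1,\dots,j_\beta\in\{1,\dots,n\}}\ \sum_{h=1}^{\beta}\Big(\lambda_{j_h}+\eps_ha_{j_h}+(a_{j_h}-a_{j_{h+1}}-r)_+\Big), \]
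where $j_{\beta+1}=j_1$. For a primitive vector $w=(\alpha,\beta)$ with $\beta\neq0$, let $\eps(w)$ be the sequence $\lfloor h\alpha/|\beta|\rfloor-\lfloor (h-1)\alpha/|\beta|\rfloor$, $h=1,\dots,|\beta|$. Define
\[ H_w(a,b)=\begin{cases} H_{\eps(w)}(a,\underline b)&\text{if }\beta>0,\\ H_{\eps(w)}(a,-\overline b)&\text{if }\beta<0,\end{cases}\qquad H_{(1,0)}=a_1,\qquad H_{(-1,0)}=-a_n. \]

\begin{theorem}\label{toricintro}
Let $X$ be a smooth projective toric surface, and let $D=\sum_w d_wD_w$, where $w$ runs over the primitive ray generators and $d_{(1,0)}=d_{(0,1)}=0$. For all $r\geq 0$,
\[ \Delta(D_n+rE)=\left\{(a,b)\in\R^{2n}\ \middle|\ \begin{array}{l} a_1\leq\cdots\leq a_n,\text{ and}\\ H_w(a,b)\geq -d_w\text{ for every ray }w\end{array}\right\}. \]
For $r\geq1$, the valuations of the sections of $D_n+rE$ are exactly the integer points of this polytope for which $a_j=a_{j+1}$ implies $b_{j+1}\geq b_j+r$.
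\end{theorem}

A ray with $|\beta|\leq1$ contributes Cavey's inequalities, and all the rays in the cases recalled above are of this kind. A ray with $|\beta|\geq2$ contributes new inequalities, which couple up to $|\beta|$ of the coordinates $b_j$. It follows that $\Delta=\overline\Delta$ for all divisors if and only if every ray has $|\beta|\leq 1$ (Corollary \ref{sharp}). This includes the surfaces in Cavey's conjecture.

The remaining results concern surfaces that need not carry a torus action. The valuation $\nu$ is defined for any smooth curve $C\subseteq X$ and point $P\in C$, using local coordinates at $P$ in which $C=\{x=0\}$.

\begin{theorem}\label{blowupintro}
Let $X$ be the blowup of a smooth projective toric surface at any number of distinct smooth points of its boundary, lying on divisors $D_{v_1},\dots,D_{v_\kappa}$. Suppose that $(-1,0),-v_1,\dots,-v_\kappa$ lie in one cone of the fan. Then the description in Theorem \ref{toricintro} holds for all divisors on $X$, with $H_w$ replaced by the explicit function $H_w^c$ of Definition \ref{Hc}.
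\end{theorem}

For example, $X$ may be $\P^1\times\P^1$ blown up at arbitrarily many points of two intersecting rulings. On a larger class of surfaces we prove that finitely many inequalities suffice.

\begin{theorem}\label{polyintro}
Let $X$ be a smooth projective rational surface, and let $Z\in|-K_X|$ be a cycle of at least two smooth rational curves. Let $C$ be a component of $Z$ such that $-K_X-C$ is big, and let $P\in C$ be a node of $Z$. Then the global Newton-Okounkov body of $X^{[n]}$ with respect to $\nu$ is a rational polyhedral cone, for every $n$.
\end{theorem}

This applies to every del Pezzo surface of degree at least four, and to $\P^2$ blown up at any number of points of a smooth conic. The proof does not list the inequalities, and we do not have an explicit list beyond the range of Theorem \ref{blowupintro}. Del Pezzo surfaces of degree at most three are not covered.

Finally, the upper bound in Theorem \ref{toricintro} requires no hypothesis on the surface. Let $\tilde\nu$ be the valuation that compares $\sum a_j$ first, then $\sum b_j$, and then proceeds as $\nu$ does. On a toric surface the spaces of sections are bigraded, so $\nu$ and $\tilde\nu$ take the same sets of values.

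\begin{theorem}\label{generalintro}
Let $X$ be any smooth projective surface, and let $D$ be a big divisor with Newton-Okounkov polygon $Q$ for the flag $P\in C$. For $r\geq1$, the value $(a,b)=\tilde\nu(f)$ of any nonzero section of $D_n+rE$ satisfies $a_1\leq\cdots\leq a_n$ and
\[ H_w(a,b)\geq\min_{q\in Q}\langle w,q\rangle\qquad\text{for all primitive }w\in\Z^2. \]
If $D_n+rE$ is big, these inequalities therefore hold on its Newton-Okounkov body with respect to $\tilde\nu$.
\end{theorem}

The proofs begin in Section \ref{minsection}, where we show that among the sections with a given trailing term there is one with smallest Newton polytope. This is a form of valuative independence, a property established for cluster theta functions by Cheung, Magee, Mandel and Muller \cite{CMMM} and for polarized Calabi-Yau pairs by Blum and Liu \cite{BL}. We give a direct argument by Frobenius splitting, a technique applied to Hilbert schemes by Kumar and Thomsen \cite{KT}. Cavey's analysis of trailing terms then shows how the vertices of this polytope change as the term order rotates.

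In Section \ref{toricsection} we construct an invariant of the rotation, namely the minimal cost of a labeled lattice path. At one end of the rotation it is the order of vanishing along $D_w$, and at the other end it is $H_w$. The paths were suggested by broken lines \cite{GHK}, and the shape of $H_w$ by Negu\c{t}'s formula for the generators of the elliptic Hall algebra \cite{Ne}. Neither theory is used in the argument. Section \ref{othersection} proves Theorems \ref{polyintro} and \ref{generalintro}, the first by adapting Thurston's theorem on integer-valued norms \cite{Th}\cite{dlS}.

\medskip
\textit{Conventions:} We write $e=(1,0)$, $z=(x,y)$ and $z_j=(x_j,y_j)$. An exponent $(a,b)\in\Z^{2n}$ is also written $m=(m_1,\dots,m_n)$, with $m_j=(a_j,b_j)$. A \textit{term order} is any translation-invariant total order on $\Z^{2n}$. By \textit{coordinates adapted to} a primitive vector $v$ we mean coordinates, obtained by an element of $\mathrm{SL}_2(\Z)$, in which $v=(1,0)$.

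\section{Background}

\subsection{Hilbert Schemes and Newton-Okounkov Bodies}

Away from codimension two, $X^{[n]}$ is the quotient by $S_n$ of the blowup of $X^n$ along the pairwise diagonals. This gives the standard description of $H^0(X^{[n]},D_n+rE)$. It consists of the elements of $H^0(X,D)^{\otimes n}$ that transform by $\sgn^r$ and vanish to order at least $r$ along each pairwise diagonal (compare \cite[Proposition 4.2]{C1}). The identification respects products. For $r<0$ the space is the same as for $r=0$ or $r=1$, according to parity.

Given $P\in C\subseteq X$, the valuation $\nu$ is the one attached to the flag
\[ X^n\supseteq C\times X^{n-1}\supseteq\cdots\supseteq C^n\supseteq P\times C^{n-1}\supseteq\cdots\supseteq\{(P,\dots,P)\}. \]
For rational $X$, the \textit{global Newton-Okounkov body} is the closed convex cone in $\Pic(X^{[n]})_\R\times\R^{2n}$ spanned by the pairs $(\xi,\nu(f))$, where $f$ is a nonzero section of $\xi$. As in \cite{C1}, $\Delta(\xi)$ denotes its fiber over $\xi$. For big $\xi$ this is the usual Newton-Okounkov body \cite{LM}.

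\subsection{Toric Surfaces and Their Blowups}\label{model}

Let $Y$ be a smooth projective toric surface whose fan contains the cone spanned by $e$ and $(0,1)$. Let $X$ be obtained by blowing up points $P_1,\dots,P_\kappa$ in succession, each a smooth point of the strict transform of the boundary. We allow $\kappa=0$. Write $D_w$ for the strict transforms of the boundary divisors, let $P_k$ lie on $D_{v_k}$, and let $F_k$ be the total transform of the $k$th exceptional curve. Every divisor class on $X$ has the form
\[ D(d,c)=\sum_w d_wD_w-\sum_k c_kF_k. \]

Let $R(c)\subseteq\C[x^{\pm1},y^{\pm1}]$ be the space of sections of $-\sum c_kF_k$ on the complement of $\bigcup D_w$. To describe it, take coordinates adapted to a ray $v$. Suppose that $P_{k_1},\dots,P_{k_s}$, in this order, lie over the point $y=\zeta$ of $D_v$. The $l$th exceptional curve gives the monomial valuation in which $x$ has weight $l$ and $y-\zeta$ has weight $1$. Hence $g\in R(c)$ if and only if, for every $v$ and $t$, the coefficient of $x^t$ in $g$ is divisible by
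\[ G^c_{v,t}(y)=\prod_\zeta (y-\zeta)^{\max_{0\leq l\leq s}(c_{k_1}+\cdots+c_{k_l}-lt)}. \]
When the $P_k$ are distinct points of $Y$, with coordinates $\zeta_k$, this is
\[ G^c_{v,t}(y)=\prod_{k:\,v_k=v}(y-\zeta_k)^{(c_k-t)_+}. \]

\begin{definition}
For $r\geq0$, let $A^r(c)$ be the space of Laurent polynomials $f\in R(c)^{\otimes n}$ that transform by $\sgn^r$ and lie in $(x_i-x_j,y_i-y_j)^r$ for all $i<j$. For $f\neq0$, let $\ord_wf$ be the minimum of $\langle w,m_1\rangle$ over the exponents $m$ of $f$.
\end{definition}

We have $A^r(c)A^{r'}(c')\subseteq A^{r+r'}(c+c')$, and
\begin{equation}\label{sections}
H^0(X^{[n]},D(d,c)_n+rE)=\{f\in A^r(c)\mid \ord_wf\geq-d_w\text{ for every ray }w\}.
\end{equation}
We write $\nu(f)$ for the lexicographic trailing exponent of a Laurent polynomial. When $d_e=d_{(0,1)}=0$, this is the flag valuation for $C=D_e$ and $P=D_e\cap D_{(0,1)}$. Other representatives of a divisor class translate it.

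\section{Sections with Minimal Newton Polytope}\label{minsection}

\subsection{A Frobenius Argument}

The conditions defining $A^r(c)$ are linear equations with coefficients in the ring generated by the $\zeta^{\pm1}$. They therefore make sense over any finite field to which this ring maps. Over such a field, of characteristic $p$, set
\[ \Phi\Big(\sum_m f_mz^m\Big)=\sum_m f_{pm}^{1/p}z^m. \]
This additive map commutes with $S_n$ and satisfies $\Phi(g^pf)=g\Phi(f)$.

\begin{lemma}\label{frob}
If $p$ is odd, then $\Phi(A^{pr}(pc))\subseteq A^r(c)$.
\end{lemma}

\begin{proof}
The symmetry condition is preserved because $p$ is odd. The divisibility conditions are preserved because $G^{pc}_{v,pt}=(G^c_{v,t})^p$.

Now let $r\geq1$ and $I=(s,t)$, where $s=x_i-x_j$ and $t=y_i-y_j$. Since $I^{pr}\subseteq(s^p,t^p)^{r-1}$, we have $\Phi(f)\in I^{r-1}$ for $f\in A^{pr}(pc)$. The transposition $(i\,j)$ acts on $I^{r-1}/I^r$ by $(-1)^{r-1}$, and on $\Phi(f)$ by $(-1)^r$. Thus $\Phi(f)\in I^r$.
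\end{proof}

Fix a term order. Call a nonzero $f\in A^r(c)$ \textit{minimal} if no element of $A^r(c)$ with the same trailing exponent has a strictly smaller Newton polytope. Every trailing exponent is attained by a minimal element, because a lattice polytope contains only finitely many others.

\begin{proposition}\label{minimal}
Let $f\in A^r(c)$ be minimal, with trailing exponent $\gamma$.
\begin{enumerate}
\item If $N\geq1$ and $g\in A^{Nr}(Nc)$ has trailing exponent $N\gamma$, then $N\cdot\Newt(f)\subseteq\Newt(g)$.
\item The polynomial $f$ is minimal for every other term order.
\end{enumerate}
\end{proposition}

\begin{proof}
Scale $f$ and $g$ to have trailing coefficient $1$. If (1) fails, there is a linear form $\ell$ whose minimum on $\frac1N\Newt(g)$ exceeds its minimum $\ell_0$ on $\Newt(f)$. Let $\Sigma$ be the set of lattice points $m\in\Newt(f)$ with $\ell(m)>\ell_0$. By minimality, no element of $A^r(c)$ is supported on $\Sigma$ and has coefficient $1$ at $\gamma$. This says that a finite linear system is inconsistent, so some linear combination of its equations reads $0=1$.

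Take a finitely generated subring of $\C$ containing the coefficients of this combination, the coefficients of $f$ and $g$, and the $\zeta^{\pm1}$. It has finite residue fields of arbitrarily large characteristic $p$, and the system remains inconsistent over them. Over such a field, consider $\Phi(f^{p-N}g)$. It lies in $A^r(c)$ by Lemma \ref{frob}, and it has coefficient $1$ at $\gamma$. Its exponents lie in
\[ \Big(1-\frac Np\Big)\Newt(f)+\frac1p\Newt(g). \]
On this polytope $\ell>\ell_0$, and for large $p$ all its lattice points lie in $\Newt(f)$. So $\Phi(f^{p-N}g)$ solves the system, a contradiction.

For (2), let $\gamma'$ be the trailing exponent of $f$ in a second order. Let $f'$ be minimal for that order, with trailing exponent $\gamma'$. By (1), $\Newt(f')\subseteq\Newt(f)$. Suppose that $\gamma$ is not an exponent of $f'$. Subtracting a multiple of $f'$ from $f$ then removes the vertex $\gamma'$ and keeps the trailing exponent $\gamma$, contrary to minimality. So $\gamma$ is the trailing exponent of $f'$ in the first order, and $\Newt(f')=\Newt(f)$.
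\end{proof}

Let $S$ be the semigroup of triples $(\nu(f),r,c)$ with $r\geq 0$ and $0\neq f\in A^r(c)$. For $\sigma=(\gamma,r,c)\in S$, put $o_w(\sigma)=\ord_wf$, where $f\in A^r(c)$ is minimal with $\nu(f)=\gamma$. By Proposition \ref{minimal}, this is the largest value of $\ord_w$ on elements of valuation $\gamma$, and one $f$ attains it for all $w$ at once. Together with (\ref{sections}), this gives the following.

\begin{corollary}\label{ow}
The function $o_w:S\to\Z$ is superadditive, and $o_w(N\sigma)=No_w(\sigma)$ for $N\geq1$. A vector $\gamma$ is the trailing exponent of a section of $D(d,c)_n+rE$ if and only if $(\gamma,r,c)\in S$ and $o_w(\gamma,r,c)\geq-d_w$ for every ray $w$. \qed
\end{corollary}

\subsection{Trailing Coefficients}\label{coeffs}

From here to the end of Section \ref{toricsection} we assume that $r\geq1$, that the $P_k$ are distinct points of $Y$, and that the cone $K$ spanned by $e,v_1,\dots,v_\kappa$ is strictly convex. In the toric case $K$ is the ray through $e$, and all the polynomials $G^c_{v,t}$ equal $1$.

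Fix any primitive vector $v$ and coordinates adapted to it. The \textit{trailing part} of $f=\sum_a x^af_a(y)$ is the nonzero summand with lexicographically smallest $a$. For nondecreasing $a$, the \textit{blocks} of $a$ are the maximal sets of indices on which it is constant. Let $W_a\subseteq S_n$ be the stabilizer of $a$, and set
\[ V_a=\prod_{i<j}(y_j-y_i)^{\rho_{ij}}\prod_jG^c_{v,a_j}(y_j),\qquad \delta_v(t)=\deg G^c_{v,t}=\sum_{k:\,v_k=v}(c_k-t)_+. \]
The next lemma adapts \cite[Propositions 3.5 and 3.7]{C1}.

\begin{lemma}\label{faces}
\begin{enumerate}
\item The trailing part of a nonzero $f\in A^r(c)$ has the form $x^aV_as$, with $a$ nondecreasing and $s$ a $W_a$-invariant Laurent polynomial in $y_1,\dots,y_n$.
\item If $v\notin-K$, every nonzero expression of this form occurs.
\item If $v\notin-K$, then for each nonzero $f\in A^r(c)$ there is a $g\in A^r(c)$ whose trailing exponent is $\nu(f)$ both for $\nu$ and for the lexicographic order on $(a_1,b_1,\dots,a_n,b_n)$.
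\end{enumerate}
\end{lemma}

\begin{proof}
(1) Symmetry forces $a$ to be nondecreasing. Fix $i<j$, and collect the terms of $f$ that have degree $a_l$ in $x_l$ for $l\neq i,j$ and total degree $a_i+a_j$ in $x_i,x_j$. Their sum lies in $(x_i-x_j,y_i-y_j)^r$. By the choice of $a$ and by symmetry, it is a monomial times a polynomial
\[ \sum_{t=0}^{a_j-a_i}(x_i-x_j)^tx_j^{a_j-a_i-t}g_t(y). \]
Each $g_t$ is divisible by $(y_i-y_j)^{(r-t)_+}$, so $f_a$ is divisible by $(y_i-y_j)^{\rho_{ij}}$. It is divisible by each $G^c_{v,a_j}(y_j)$ by definition, and hence by $V_a$. The group $W_a$ acts on both $f_a$ and $V_a$ by $\sgn^r$, so the quotient is invariant.

(2) We first construct, for each $(t,t')\in\Z^2$, an element $g_{(t,t')}\in R(c)$ whose part of lowest degree in $x$ is $x^ty^{t'}G^c_{v,t}(y)$. For $v_k\neq v$, let $B_k=1-\zeta z^{\mu_k}$ be the binomial cutting out $P_k$ on $D_{v_k}$, where $\mu_k$ is primitive, $\langle v_k,\mu_k\rangle=0$ and $\langle v,\mu_k\rangle>0$. Take
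\[ g_{(t,t')}=x^ty^{t'}G^c_{v,t}(y)\prod_{v_k\neq v}B_k^{N_k}. \]
The divisibility conditions along $v$ hold. The others hold if $N_k\geq c_k-\ord_{v_k}g_{(t,t')}$ for all $k$. The factor $B_l$ lowers $\ord_{v_k}$ only when $\langle v_k,\mu_l\rangle<0$. Since $v$ and $K$ lie in a strictly convex cone, this means that $v_l$ is strictly between $v$ and $v_k$. We can therefore choose the $N_k$ one at a time, in order of increasing angle from $v$.

Let $r=1$. For $m_1<\cdots<m_n$ in lexicographic order, the determinant $\det(g_{m_i}(z_j))\in A^1(c)$ has trailing part
\[ x^a\prod_jG^c_{v,a_j}(y_j)\sum_{\pi\in W_a}\sgn(\pi)y^{\pi b}. \]
Linear combinations of these give (2) for $r=1$.

For general $r$, put $a^{(l)}_j=\lfloor(a_j+l)/r\rfloor$ and $c_k^{(l)}=\lfloor(c_k+l)/r\rfloor$ for $l=0,\dots,r-1$. These sum to $a_j$ and $c_k$. Exactly $\rho_{ij}$ values of $l$ have $a_i^{(l)}=a_j^{(l)}$, and $\sum_l(c_k^{(l)}-a_j^{(l)})_+=(c_k-a_j)_+$. So $V_a$ is the product of the corresponding polynomials for $r=1$ and the data $(a^{(l)},c^{(l)})$.

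Taking sums of products of elements of the $A^1(c^{(l)})$, we obtain every nonzero $s$ in the algebra generated by the invariants of the groups $W_{a^{(l)}}$. If an index $j$ ends a block of $a$, then it ends a block of some $a^{(l)}$. The algebra therefore contains $(y_1\cdots y_j)^{-1}$ and the coefficients of $\prod_{i\leq j}(1+\tau y_i)$. Dividing these series in $\tau$ for consecutive blocks shows that it contains all $W_a$-invariants.

(3) Let $\lambda$ be the trailing exponent of the factor $s$ in (1). It is nondecreasing on each block, and $\nu(f)=(a,b)$ with $\underline b=\lambda$. Write $\lambda$ as an integer combination of indicator vectors of intervals $[1,j]$, plus a nonnegative integer combination of indicator vectors of intervals $[i,j]$, where $j$ always ends a block of $a$. Assign each summand to an $l$ for which $j$ ends a block of $a^{(l)}$. This gives $\lambda=\sum_l\lambda^{(l)}$, with $\lambda^{(l)}$ nondecreasing on the blocks of $a^{(l)}$.

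The points $\big(a^{(l)}_j,\ \lambda^{(l)}_j+\#\{i<j\mid a_i^{(l)}=a_j^{(l)}\}\big)$ increase lexicographically with $j$. They form the trailing exponent, in both orders, of the associated determinant in $A^1(c^{(l)})$. Let $g$ be the product of these $r$ determinants.
\end{proof}

Taking $v=e$, we find that $\nu(A^r(c)\setminus\{0\})$ is the set
\[ \Gamma_r=\{(a,b)\in\Z^{2n}\mid a_1\leq\cdots\leq a_n,\text{ and }b_{j+1}\geq b_j+r\text{ if }a_j=a_{j+1}\}. \]

\subsection{Rotating the Term Order}

Let $f\in A^r(c)$ be minimal, and let $\Sigma(f)\subseteq\Z^2$ be the set of points $m_j$ that occur in its exponents. Call a direction \textit{critical} if it is orthogonal to the difference of two distinct points of $\Sigma(f)$. There are finitely many critical directions.

For noncritical $u\in\R^2$, let $m(u)$ be the exponent of $f$ that minimizes $(\langle u,m_1\rangle,\dots,\langle u,m_n\rangle)$ lexicographically. It is constant between consecutive critical directions. For primitive $v$, let $m^+(v)$ and $m^-(v)$ be its values just counterclockwise and just clockwise from $v$.

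\begin{proposition}\label{rotate}
\begin{enumerate}
\item If $u\in\Z^2\setminus\{0\}$ is noncritical and $m=m(u)$, then $\langle u,m_{j+1}-m_j\rangle\geq r$ for all $j$.
\item Let $v\notin-K$ be primitive. In coordinates adapted to $v$ we have $m^+(v)=\nu(f)=(a,b^+)$ and $m^-(v)=(a,b^-)$. The vectors
\[ \Big(b^+_j-\sum_{i<j}\rho_{ij}\Big)_j\qquad\text{and}\qquad\Big(b_j^--\sum_{i>j}\rho_{ij}-\delta_v(a_j)\Big)_j \]
agree up to a permutation in $W_a$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) We may take $u$ primitive. In coordinates adapted to $u$, the trailing part of $f$ is a monomial. Lemma \ref{faces}(1) then forces $\rho_{ij}=0$ for all $i<j$.

(2) By Proposition \ref{minimal}(2), $f$ is minimal in the new coordinates. So $\Newt(f)\subseteq\Newt(g)$ for the $g$ of Lemma \ref{faces}(3). Thus $\nu(f)$ is also the trailing exponent of $f$ for the lexicographic order on $(a_1,b_1,\dots,a_n,b_n)$, which is $m^+(v)$. Write the trailing part of $f$ as $x^aV_as$. The same argument with $y^{-1}$ in place of $y$ shows that $m^-(v)=(a,b^-)$, where $b^-$ is the leading exponent of $V_as$.

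Let $\lambda$ be the trailing exponent of $s$, and let $s_0$ be the sum of the $W_a$-orbit of $y^\lambda$. By Lemma \ref{faces}(2), some $g_0\in A^r(c)$ has trailing part $x^aV_as_0$. Then $\Newt(f)\subseteq\Newt(g_0)$, so $\Newt(V_as)\subseteq\Newt(V_as_0)$. Hence the leading exponent of $s$ is at most that of $s_0$. The two are equal, since $s$ is $W_a$-invariant. The displayed vectors are the trailing and leading exponents of $s$, so both lie in $W_a\lambda$.
\end{proof}

\section{The Hilbert Schemes of Points on Toric Surfaces and Their Blowups}\label{toricsection}

By Corollary \ref{ow}, it remains to compute $\ord_wf$ from $\nu(f)$ when $f$ is minimal.

\subsection{Labeled Paths}

\begin{definition}
A \textit{barrier} is a set $R\subseteq\Z^2$ together with a nonzero \textit{period} $\omega\in\Z^2$ such that $R+\omega=R$. A \textit{path} is a sequence of vertices $q_l\in\Z^2$ and labels $j_l\in\{1,\dots,n\}$, indexed by $l\in\Z$, with $q_{l+L}=q_l+\omega$ and $j_{l+L}=j_l$ for some $L\geq1$. The label $j_l$ belongs to the step $s_l=q_l-q_{l-1}$.

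The vertex $q_l$ is a \textit{descent} if $j_l>j_{l+1}$ and an \textit{ascent} if $j_l<j_{l+1}$. We require descents to lie in $R$ and ascents to lie outside $R$. The \textit{cost} of the path at $m\in\Z^{2n}$ is
\[ \sum_{l=1}^L\langle s_l,m_{j_l}\rangle-r\cdot\#\{1\leq l\leq L\mid j_l>j_{l+1}\}. \]
For primitive $v$, set
\[ S^{\pm}_v=\{s\in\Z^2\mid\det(v,s)>0\}\cup\{\mp v,\mp2v,\dots\}. \]
Let $T_v^\pm(R;m)$ be the infimum of the costs of the paths with all steps in $S_v^\pm$.
\end{definition}

The sets $S_v^\pm$ are closed under addition. Merging consecutive steps with the same label, or subdividing a step, does not change the cost.

\begin{lemma}\label{rows}
In coordinates adapted to $v$, suppose that $\omega=(\alpha,\beta)$ with $\beta>0$, and that $R=\{(t,h)\mid t>\varphi(h)\}$ for a function $\varphi:\Z\to\Z$. Define the \emph{increments} of $R$ by $\eps_h=\varphi(h)-\varphi(h-1)$ for $h=1,\dots,\beta$. If $m=(a,b)$ with $a$ nondecreasing, then
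\[ T_v^+(R;m)=H_\eps\Big(a,\big(b_j-\sum_{i<j}\rho_{ij}\big)_j\Big),\qquad T_v^-(R;m)=H_\eps\Big(a,\big(b_j-\sum_{i>j}\rho_{ij}\big)_j\Big). \]
\end{lemma}

\begin{proof}
Subdivide so that every step has height $0$ or $1$, and now write $j_h$ for the label of the step from height $h-1$ to height $h$. Call $\tau=t-\varphi(h)$ the \textit{offset} of a vertex $(t,h)$. Summation by parts expresses the cost as
\[ \sum_{h=1}^\beta\big(b_{j_h}+\eps_ha_{j_h}+C_h\big), \]
where $C_h$ is a sum over the vertices at height $h$. A vertex with incoming label $i$ and outgoing label $i'$ contributes $\tau(a_i-a_{i'})$, and a further $-r$ if it is a descent. Descents have $\tau\geq1$. Ascents have $\tau\leq0$, so their contributions are nonnegative. Once the $j_h$ are fixed, the $C_h$ can be minimized independently. Fix $h$, and put $j=j_h$ and $j'=j_{h+1}$.

For steps in $S_v^+$, the offsets decrease along a row, so the descents precede the ascents. They pass through a chain of labels $j=i_0>i_1>\cdots>i_p$ with $i_p\leq j'$, at offsets at least $p,p-1,\dots,1$. Therefore
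\[ C_h\geq\sum_{l=1}^p(a_j-a_{i_l}-r). \]
Every such chain attains this bound, using vertices at offsets $p,\dots,1,0$. The bound is smallest when $\{i_1,\dots,i_p\}$ consists of all $i<j$ with $a_j-a_i<r$, together with $j'$ if $j'<j$. Its value is then $-\sum_{i<j}\rho_{ij}+(a_j-a_{j'}-r)_+$.

For steps in $S_v^-$, the offsets increase and the descents come last. They pass through a chain $i_p>\cdots>i_0=j'$ with $i_p\geq j$, at offsets at least $1,\dots,p$. So $C_h\geq\sum_{l=1}^p(a_{i_l}-a_{j'}-r)$, with equality for vertices at offsets $0,1,\dots,p$. The minimum is $-\sum_{i>j'}\rho_{ij'}+(a_j-a_{j'}-r)_+$. Summing over $h$ gives both formulas.
\end{proof}

\begin{lemma}\label{nowall}
Let $v,v'$ be primitive with $\det(v,v')>0$, and let $U$ be the set of lattice points in the open cone that they span. Suppose that $\omega\in S_v^+\cap S_{v'}^-$, and that
\[ R+s\subseteq R\qquad\text{and}\qquad\langle s,m_{j+1}-m_j\rangle\geq r \]
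for all $s\in U$ and all $j$. Then $T_v^+(R;m)=T_{v'}^-(R;m)$.
\end{lemma}

\begin{proof}
We have $S_v^+\setminus S_{v'}^-=U$ and $S_{v'}^-\setminus S_v^+=-U$. Take a path with steps in $S_v^+$, and merge steps until consecutive labels differ or there is one step per period. Suppose that a step $s\in U$ remains, with label $j$. Since $s\neq\omega$, both neighboring labels differ from $j$. If $j=1$, the step runs from a descent to an ascent, contrary to $R+s\subseteq R$. So $j>1$, and we replace this label by $j-1$.

Each comparison with a neighboring label is unchanged or becomes an equality, so we still have a path. At most one descent per period is lost, while the linear part of the cost drops by at least $r$. Thus the cost does not increase. The sum of the labels in a period decreases, so repeating this process ends in a path with no steps in $U$. This proves $T_{v'}^-\leq T_v^+$.

Conversely, take a merged path with steps in $S_{v'}^-$. A step in $-U$ cannot have label $n$, because it would run from an ascent to a descent. Raising its label by one does not increase the cost, and the same argument gives $T_v^+\leq T_{v'}^-$.
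\end{proof}

\subsection{The Order of Vanishing Along a Boundary Divisor}

Let $w\neq e$ be a primitive vector in the closed upper half plane. We define a finite collection $\mathcal B(w)$ of barriers $R$, each with a \textit{weight} $\wt(R)$ that is a linear form in $c$.

Start with the single barrier $\{q\mid\det(q,w)>0\}$, with period $w$ and weight $0$. Go through the indices $k$ for which $v_k$ lies on the open counterclockwise arc from $e$ to $w$, beginning with those nearest to $w$. At the index $k$, take coordinates adapted to $v_k$. Replace each barrier, with increments $(\eps_1,\dots,\eps_\beta)$, by the $2^\beta$ barriers with increments $\eps+\eta$ for $\eta\in\{0,1\}^\beta$, keeping $\varphi(0)$ fixed. Add $|\eta|v_k$ to the period and $|\eta|c_k$ to the weight, where $|\eta|=\sum\eta_h$. We call this operation \textit{insertion at} $k$.

We check that the increments exist. When the process has reached a direction $v$ on the open arc, each barrier has the following property:
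\begin{equation}\label{invariant}
\begin{gathered}
\emptyset\neq R\neq\Z^2,\qquad \omega\text{ lies on the arc }(v,w],\\
R+s\subseteq R\text{ for all lattice points }s\text{ in the cone spanned by }e\text{ and }v.
\end{gathered}
\end{equation}
This holds for the initial barrier, and it persists as $v$ moves clockwise. In coordinates adapted to $v$, such an $s$ is $(s_1,-s_2)$ with $s_2\geq0$, and the last condition reads $\varphi(h)-\varphi(h-s_2)\geq-s_1$ for all $h$. Insertion increases the increments, so it preserves (\ref{invariant}).

Every lattice point $q$ with $\det(q,\omega)\gg0$ has a translate by $\Z\omega$ in the cone of (\ref{invariant}). So $R$ contains all $q$ with $\det(q,\omega)\gg0$, and no $q$ with $\det(q,\omega)\ll0$. Hence $R$ has the form required by Lemma \ref{rows} in coordinates adapted to $v$. The same holds for $e$, unless $\omega=-e$.

\begin{definition}\label{Hc}
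Let $w\neq e$ be primitive, and suppose that there is an open arc from $e$ to $w$, of angle at most $\pi$, which avoids $-K$. If the arc is counterclockwise, set
\[ H^c_w(a,b)=\min_{R\in\mathcal B(w)}\big(H_{\eps(R)}(a,\underline b)-\wt(R)\big). \]
Here $\eps(R)$ denotes the increments in the original coordinates, and $H_{\eps(R)}$ is read as $-a_n$ if the period is $-e$. If the arc is clockwise, reflect $w$ and the $v_k$ in the horizontal axis, and use the same formula with $-\overline b_j-\delta_e(a_j)$ in place of $\underline b_j$. Finally, set $H^c_e=a_1$.
\end{definition}

When $\kappa=0$ there are no insertions. The initial barrier for $w=(\alpha,\beta)$ with $\beta>0$ has $\varphi(h)=\lfloor h\alpha/\beta\rfloor$. So $H^c_w$ is defined for all primitive $w$ and equals $H_w$.

\begin{proposition}\label{order}
If $f\in A^r(c)$ is minimal and $H_w^c$ is defined, then $\ord_wf=H_w^c(\nu(f))$.
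\end{proposition}

\begin{proof}
The case $w=e$ is clear. Suppose that the arc is counterclockwise. Choose primitive vectors $e=u_0,u_1,\dots,u_N=w$ in order along it, with $N\geq2$, including every critical direction of $f$ and every $v_k$ on the arc. Let $\mathcal B_i$ be the collection of barriers obtained after the insertions with $v_k\in\{u_i,\dots,u_{N-1}\}$. We show by descending induction on $i\geq1$ that
\begin{equation}\label{induction}
\ord_wf=\min_{R\in\mathcal B_i}\big(T^-_{u_i}(R;m^-(u_i))-\wt(R)\big).
\end{equation}

A path of period $w$ with steps in $S_w^-$ has the single step $w$ in each period. So for $i=N$ the right side is $\min_j\langle w,m^-(w)_j\rangle=\ord_wf$.

Assume (\ref{induction}) for $i$, and put $v=u_{i-1}$. There is no critical direction strictly between $v$ and $u_i$, so $m^-(u_i)=m^+(v)$. The hypotheses of Lemma \ref{nowall} hold by Proposition \ref{rotate}(1) and (\ref{invariant}). Therefore
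\begin{equation}\label{plus}
\ord_wf=\min_{R\in\mathcal B_i}\big(T^+_v(R;m^+(v))-\wt(R)\big).
\end{equation}

Suppose that $i>1$, and use coordinates adapted to $v$. Let $\lambda$ be the first vector in Proposition \ref{rotate}(2), and put $\lambda'_j=\lambda_j+\delta_v(a_j)$. The function $H_\eps(a,\cdot)$ is $W_a$-invariant. So by Lemma \ref{rows} and Proposition \ref{rotate}(2), any barrier $R$ with increments $\eps$ has
\[ T_v^+(R;m^+(v))=H_\eps(a,\lambda),\qquad T_v^-(R;m^-(v))=H_\eps(a,\lambda'). \]
Now $\lambda_j=\lambda'_j+\sum_{v_k=v}\min\{0,a_j-c_k\}$. Substituting this into each of the $\beta$ summands of $H_\eps$ gives
\[ H_\eps(a,\lambda)=\min_{(\eta^k)}\Big(H_{\eps+\sum_k\eta^k}(a,\lambda')-\sum_k|\eta^k|c_k\Big), \]
with one $\eta^k\in\{0,1\}^\beta$ for each $k$ with $v_k=v$. These are exactly the insertions along $v$. So (\ref{plus}) gives (\ref{induction}) for $i-1$.

For $i=1$ we have $v=e$, $m^+(e)=\nu(f)$ and $\mathcal B_1=\mathcal B(w)$. Lemma \ref{rows} turns (\ref{plus}) into the desired formula. If the period is $-e$, the paths have the single step $-e$, and $T_e^+=-a_n$.

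If the arc is clockwise, replace $y$ by $y^{-1}$. The polynomial remains minimal by Proposition \ref{minimal}(2), and its trailing exponent becomes $(a,-b^-)$. The vector $\underline b$ is replaced by $(-b_j^--\sum_{i<j}\rho_{ij})_j$. Since $\sum_{i\neq j}\rho_{ij}$ is constant on blocks, Proposition \ref{rotate}(2) shows that this is $(-\overline b_j-\delta_e(a_j))_j$ up to $W_a$.
\end{proof}

\subsection{The Newton-Okounkov Body}

The next statement contains Theorems \ref{toricintro} and \ref{blowupintro}.

\begin{theorem}\label{main}
Suppose that the $P_k$ are distinct and that $-e,-v_1,\dots,-v_\kappa$ lie in one cone of the fan of $Y$. Let $D=D(d,c)$ with $d_e=d_{(0,1)}=0$. For $r\geq1$, the set of valuations of sections of $D_n+rE$ is
\[ \{(a,b)\in\Gamma_r\mid H_w^c(a,b)\geq-d_w\text{ for every ray }w\}. \]
The part of the global Newton-Okounkov body with $r\geq0$ is the rational polyhedral cone defined by $r\geq 0$, $a_1\leq\cdots\leq a_n$, and $H^c_w(a,b)\geq-d_w$ for every ray $w$.
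\end{theorem}

\begin{proof}
The cone $-K$ is strictly convex, contains $-e$, and has no ray of the fan in its interior. Hence every ray $w\neq e$ is joined to $e$ by an open arc of angle at most $\pi$ that avoids $-K$. The first claim now follows from Corollary \ref{ow}, the description of $\Gamma_r$ in Section \ref{coeffs}, and Proposition \ref{order}.

For nondecreasing $a$ and $r\geq0$, the term $(a_j-a_{j'}-r)_+$ vanishes unless $j'<j$. In that case
\[ (a_j-a_{j'}-r)_+-\rho_{j'j}=a_j-a_{j'}-r, \]
and $-\rho_{j'j}$ is a summand of both $\underline b_j$ and $-\overline b_{j'}$. After this cancellation, each sum occurring in $H^c_w$ is a linear form minus positive parts of linear forms. So $H^c_w$ is the minimum of finitely many integral linear forms in $(a,b,r,c)$, and the stated cone is rational polyhedral.

The rational points with $r>0$ and $a_1<\cdots<a_n$ are dense in this cone. By the first claim, a multiple of each comes from a section. Conversely, the cone contains the valuations of all sections with $r\geq1$. These span a dense subcone of the part of the global body with $r\geq0$, because the valuations form a semigroup.
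\end{proof}

\subsection{Comparison with Cavey's Bound}

In this section $X$ is toric.

\begin{example}
For $w=(1,2)$ we have $\eps(w)=(0,1)$, and the inequalities are
\[ a_i+\underline b_i+\underline b_j+(a_j-a_i-r)_+\geq-d_w\qquad\text{for all }i\leq j. \]
Those with $i=j$ are Cavey's. Take $n=r=2$, $m_1=(0,0)$ and $m_2=(2,-1)$. Cavey's inequalities hold with $d_w=0$, but $H_w=-1$. The value $-1$ is attained by $(x_2-x_1)(x_2y_2^{-1}-x_1y_1^{-1})$.
\end{example}

\begin{corollary}\label{sharp}
Fix $n\geq2$. The equality $\Delta(D_n+rE)=\overline\Delta(D_n+rE)$ holds for all $D$ and $r$ if and only if every ray $(\alpha,\beta)$ of the fan has $|\beta|\leq1$.
\end{corollary}

\begin{proof}
The case $r\leq0$ is part of \cite[Theorem 4.8]{C1}, so let $r>0$. We have $H_{(\alpha,1)}=\min_j(\alpha a_j+\underline b_j)$ and $H_{(\alpha,-1)}=\min_j(\alpha a_j-\overline b_j)$. So if every ray has $|\beta|\leq1$, the inequalities of Theorem \ref{toricintro} define $\overline\Delta$.

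Suppose that a ray $w$ has $|\beta|\geq2$. Take $D$ so ample that the corresponding edge of its polygon contains points $m_1,\dots,m_n$ with $a_{j+1}-a_j=r$. All the $\rho_{ij}$ with $i\neq j$ vanish, so $m\in\overline\Delta$. Since $\alpha/|\beta|$ is not an integer, some term $\eps_h$ of $\eps(w)$ exceeds it. Choosing $j_h=1$ and all the other indices equal to $2$ gives
\[ H_w(m)\leq-d_w-\Big(\eps_h-\frac{\alpha}{|\beta|}\Big)r<-d_w. \qedhere\]
\end{proof}

\section{The Hilbert Schemes of Points on Other Surfaces}\label{othersection}

\subsection{Surfaces with an Anticanonical Cycle}

Let $X,Z,C,P$ be as in Theorem \ref{polyintro}. By \cite[Proposition 1.3]{GHK}, after finitely many blowups at nodes of the cycle, the pair $(X,Z)$ takes the form of Section \ref{model}, with $Z=\sum D_w$. Infinitely near points $P_k$ may occur.

These blowups preserve the bigness of $Z-C$, and they preserve the sections of $D_n+rE$ when $D$ is pulled back. They change $\nu$ by a substitution $b_j\mapsto b_j+Na_j$ with $N$ fixed. The old global body is therefore a rational linear section of the new one, since the two have the same fibers over big classes. So we may assume that $X$ is as in Section \ref{model}, with $C=D_e$ and $P=D_e\cap D_{(0,1)}$.

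\begin{lemma}\label{cone}
The closed cone spanned by $S$ is
\[ \Omega=\{(a,b,r,c)\mid a_1\leq\cdots\leq a_n,\ r\geq0\}. \]
\end{lemma}

\begin{proof}
The positive part of the Zariski decomposition of $Z-C$ is a nef and big $\mathbb Q$-divisor $F$, effective and supported on $Z-C$. Adding a small multiple of a component on which $F$ has positive degree keeps $F$ nef, and gives it positive degree on the neighboring components. Since $Z-C$ is connected, we may arrange that $F$ has support $Z-C$ and positive degree on every component of $Z$. We scale $F$ to be integral. By Nakamaye's theorem \cite[Theorem 10.3.5]{La}, its augmented base locus is the union of the curves on which it has degree zero, so it does not contain $C$.

We claim that the vectors $(\nu(g),c)$ with $0\neq g\in R(c)$ span $\R^{2+\kappa}$ as a cone. Given an integer $t$ and a vector $c$, choose $d$ with $d_e=-t$. For $N\gg0$, some multiple of $D(d,c)+NF$ has a section that does not vanish on $C$. So the cone contains $(t,t',c)$ for some $t'$. By \cite[Theorem 6.4]{LM}, the Newton-Okounkov polygon of $F$ contains the segment $\{0\}\times[0,F\cdot C]$. In terms of Laurent exponents this segment is $\{0\}\times[-f',f'']$, where $f',f''>0$ are the coefficients in $F$ of the two neighbors of $C$. So the closure of the cone contains $(0,\pm1,0)$. The cone is therefore dense, which proves the claim.

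Now let $c$ and $m$ be integral, with $a_1<\cdots<a_n$. For arbitrarily large $N$ there are $g_j\in R(Nc)$ with $\nu(g_j)=Nm_j$. Their determinant shows that $(Nm,1,Nc)\in S$. So the closed cone of $S$ contains $\Omega\cap\{r=0\}$. It also contains a point with $a=0$ and $r=1$, because $\prod_{i<j}(y_j-y_i)\in A^1(c)$ when all $c_k\ll0$. Hence it contains $\Omega$. The reverse inclusion follows from symmetry.
\end{proof}

By Corollary \ref{ow}, $o_w$ extends to a homogeneous concave function on the rational points of the interior $\Omega^\circ$, and then by continuity to all of $\Omega^\circ$. To bound its slopes we need to lower one exponent at a bounded cost.

\begin{lemma}\label{lower}
There is a vector $c^0\in\Z^\kappa$, depending only on $X$ and $n$, with the following property. Let $\sigma=(a,b,r,c)\in S$, with $r\geq2n$ and $a_{i+1}-a_i\geq2$ for all $i$. Let $\mathbf e_j$ be a standard basis vector of $\Z^n$. Then $\sigma'=(a-\mathbf e_j,b,r-2n,c-c^0)$ lies in $S$, and $o_w(\sigma')\geq o_w(\sigma)-|\alpha|$ for $w=(\alpha,\beta)$.
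\end{lemma}

\begin{proof}
Let $f\in A^r(c)$ be minimal with $\nu(f)=(a,b)$. Set
\[ \Pi(t)=\prod_{i<j}(t-a_i)(t-a_i-1),\qquad f'=\sum_{l=1}^nx_l^{-1}\,\Pi(x_l\partial_{x_l})f. \]
The operator $x\partial_x$ maps $R(c)$ into $R(c-(1,\dots,1))$. Multiplication by $x^{-1}$ shifts $c$ by a fixed vector. The operator defining $f'$ is symmetric and has order less than $2n$. Hence $f'\in A^{r-2n}(c-c^0)$ for a suitable $c^0$, and $\ord_wf'\geq\ord_wf-|\alpha|$.

It remains to compute $\nu(f')$. Suppose that an $x$-exponent $a'$ of $f$ contributes an exponent $a'-\mathbf e_l\leq a-\mathbf e_j$. Then $a'\geq a$ and $\Pi(a'_l)\neq0$. We show by induction on $i<j$ that $l\neq i$ and $a'_i=a_i$. If this holds before $i$, then $a_i'\geq a_i$. If $l=i$, then $\Pi(a_i')\neq0$ gives $a_i'-1>a_i$, which is impossible. So $l\neq i$, and then $a'_i=a_i$.

At position $j$ we have $a_j'\geq a_j$, which forces $l=j$, and then $a'=a$. The trailing part of $f'$ is therefore $\Pi(a_j)x^{a-\mathbf e_j}f_a$, and $\Pi(a_j)\neq0$.
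\end{proof}

\begin{proof}[Proof of Theorem \ref{polyintro}]
We show that each $o_w$ is the minimum of finitely many rational linear forms on $\Omega^\circ$. Let $\Lambda$ be the lattice generated by $S$. We use \cite[Theorem 1.6]{KK}: in any closed strictly convex cone contained in $\Omega^\circ\cup\{0\}$, all but finitely many points of $\Lambda$ belong to $S$.

Let $\sigma\in\Omega^\circ$ be a point where $o_w$ is differentiable, with differential $\ell$. Choose $\sigma_N\in\Lambda$ at bounded distance from $N\sigma$. For fixed $\tau\in\Lambda$ and large $N$, both $\sigma_N$ and $\sigma_N+\tau$ lie in $S$. The supergradients of $o_w$ at points tending to $\sigma$ tend to $\ell$. By homogeneity,
\begin{equation}\label{limit}
\ell(\tau)=\lim_{N\to\infty}\big(o_w(\sigma_N+\tau)-o_w(\sigma_N)\big).
\end{equation}
In particular, $\ell$ takes integer values on $\Lambda$.

Equation (\ref{limit}) also gives three kinds of lower bound, independent of $\sigma$:
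\begin{align*}
\ell(\tau)&\geq o_w(\tau)\quad\text{for }\tau\in S,&&\text{by superadditivity},\\
\ell(0,0,-2,0)&\geq0,&&\text{since }A^r(c)\subseteq A^{r-2}(c),\\
\ell(-\mathbf e_j,0,-2n,-c^0)&\geq-|\alpha|,&&\text{by Lemma \ref{lower}.}
\end{align*}
By Lemma \ref{cone}, the vectors on the left span a dense convex cone, which must be the whole space. Finitely many of them then span it as a cone, so $\ell$ lies in a bounded set. Being integral on $\Lambda$, it has only finitely many possible values. A homogeneous concave function on an open cone is the infimum of its differentials, so the claim follows.

By Corollary \ref{ow}, the closed cone spanned by the tuples $(\nu(f),r,c,d)$, for sections $f$ of $D(d,c)_n+rE$ with $r\geq0$, is cut out over $\Omega^\circ$ by the inequalities $o_w\geq-d_w$. It is the closure of its part over $\Omega^\circ$, so it is rational polyhedral. Normalizing $d_e=d_{(0,1)}=0$ is a rational linear map, and the image is the part of the global body with $r\geq0$. The whole global body is obtained by adding the ray through $(-E,0)$.
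\end{proof}

\subsection{Arbitrary Surfaces}

\begin{proof}[Proof of Theorem \ref{generalintro}]
Expand sections of $D$ as power series in local coordinates $x,y$ at $P$, with $C=\{x=0\}$. Choose a basis $\{g_q\}$ of $H^0(X,D)$ whose trailing terms $z^q$ are distinct. The exponents $q$ lie in $Q$. Write the section as
\[ f=\sum_m t_m\prod_jg_{m_j}(z_j),\qquad t_m\in\C. \]
Let $f_0$ be the part of $f$ whose bidegree $(\sum a_j,\sum b_j)$ is lexicographically smallest. It is a sum of some of the monomials $t_mz^m$, so $\ord_wf_0\geq\min_Q\langle w,\cdot\rangle$. By definition, $\nu(f_0)=\tilde\nu(f)$.

The action of $S_n$ and the ideals $(x_i-x_j,y_i-y_j)^r$ respect the bigrading. So $f_0$ lies in the space $A^r$ of Section \ref{model} with $\kappa=0$. Propositions \ref{minimal} and \ref{order} now give $H_w(\nu(f_0))\geq\ord_wf_0$. The statement about Newton-Okounkov bodies follows by applying this to all multiples of $D_n+rE$, since $H_w$ is homogeneous, continuous and concave in $(a,b,r)$.
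\end{proof}

\end{document}
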